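# A short proof of the classification of small weight words in the dual Hermitian generator code

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boeck and Vandendriessche proved that, for large $q$, every word of weight $O(q^{2n-1})$ in the dual code of points and generators of $\mathcal H(2n+1,q^2)$ is a sum of words of $n$ explicit types. From this they deduced the lightest words and the minimum distance. We give a short proof based on two averaging arguments. It works over every coefficient field and gives an explicit bound on $q$ that is independent of the characteristic. We also find the exact weight at which the classification into $n$ types stops. For $n\ge2$ it is $4q^{2n-1}-4q^{2n-3}$, which corrects the stated threshold $4q^{2n-1}$.

## 1. Introduction

Let $n\ge1$, and equip $V=\mathbb F_{q^2}^{2n+2}$ with a nondegenerate Hermitian form. Let $H=\mathcal H(2n+1,q^2)$ be its set of isotropic projective points. We identify subspaces with their sets of points, and dimensions are projective unless stated otherwise. A *generator* is an $n$-space $G$ with $G=G^\perp$. For a field $F$, put

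$$
C=\Big\{c:H\to F\ :\ \sum_{P\in G}c(P)=0\text{ for every generator }G\Big\}.
$$

For $F=\mathbb F_p$ with $p\mid q$, this is the code $C_n(\mathcal H(2n+1,q^2))^\perp$. The weight $\operatorname{wt}(c)$ is the size of the support of $c$.

For an $n$-space $\pi$, define

$$
\pi^\circ=(\pi\cap H)\setminus\pi^\perp,\qquad b_\pi=\mathbf 1_{\pi\cap H}-\mathbf 1_{\pi^\perp\cap H}.
$$

Thus $b_\pi$ equals $1$ on $\pi^\circ$, equals $-1$ on $(\pi^\perp)^\circ$, and vanishes elsewhere. It belongs to $C$ by Lemma 4 below. A nonzero word of the form $\alpha b_\pi$ with $\alpha\in F$ is called *basic*.

### Previous results

For $n=1$, Kim, Mellinger and Storme [KMS, Proposition 3.7] showed that nonzero words of weight less than $3q$ are basic. They also showed that words of weight at most $\sqrt q(q+1)/2$ are sums of basic words. For $n=2$ and $q>893$, Pepe, Storme and Van de Voorde [PSV, Theorem 43] showed that nonzero words of weight at most $2(q^3+q^2)$ are basic.

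The general result is due to De Boeck and Vandendriessche [DV, Theorem 1.8]. Its assertions are:

1. The supports of nonzero words of weight less than $4q^{2n-1}$ form only $n$ projective equivalence classes, those of the basic words.
2. For fixed $\delta>0$, every word of weight less than $\delta q^{2n-1}$ is a sum of basic words.
3. For $n\ge2$, the minimum distance is $2q^{2n-4}(q^3+1)$.

All three are statements for large $q$. They are derived from [DV, Theorem 4.7], which takes $F=\mathbb F_p$ and assumes that $q=p^h$ exceeds an unspecified function of $n$, $\delta$ and $p$. I know of no other proof for general $n$. All references to [DV] are to the arXiv version.

### Results

The field $F$ is arbitrary throughout.

**Theorem 1.** *Let $\delta\ge2$ and $q\ge q_0:=4\delta^{n+1}+5$. If $c\in C$ and $0<\operatorname{wt}(c)\le\delta q^{2n-1}$, then there is a basic word $b$ with*

$$
\operatorname{wt}(c-b)<\operatorname{wt}(c)-2(q-q_0)q^{2n-2}.
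$$

*Consequently, by induction on the weight, $c$ is a sum of basic words.*

Put

$$
W=\begin{cases}4q&\text{if }n=1,\\ 4q^{2n-1}-4q^{2n-3}&\text{if }n\ge2.\end{cases}
$$

**Theorem 2.** *Let $q\ge4^{n+2}+5$. The nonzero words of weight less than $W$ are exactly the basic words, and their supports form exactly $n$ projective equivalence classes. The minimum distance of $C$ is $2(q+1)$ for $n=1$, and $2q^{2n-4}(q^3+1)$ for $n\ge2$.*

*If $q\ge3(4^{n+2}+5)$, then every word of weight at most $4q^{2n-1}$ is a sum of at most two basic words.*

**Proposition 3.** *For $n\ge2$ and $q\ge3$, there is a word of weight exactly $W$, and its support is larger than that of every basic word.*

Theorem 1 gives assertion 2 (for $\delta<2$, apply it with $\delta=2$). Theorem 2 gives assertion 3, and assertion 1 for $n=1$. For $n\ge2$, Proposition 3 shows that **assertion 1 is false as stated**, and Theorem 2 proves it with the largest possible threshold.

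### What is new

The main contribution is the proof of Theorem 1 in Section 3. We keep the outline of [DV]: find an $n$-space containing many support points, then subtract a basic word. Three short steps carry this out.

- One double count finds the $n$-space. It replaces the semi-arcs and the inclusion–exclusion induction of [DV, Lemma 4.5].
- A union bound over the generators through a single point shows that the word is almost constant on the isotropic points of the polar $n$-space. This works for all $n$-spaces at once. It replaces all the enumerations in [DV, Section 3], the separate treatment of generators in Lemma 4.4, and the quadratic inequalities and parity cases in Lemma 4.6.
- The same union bound, applied in the opposite direction, identifies the basic word and its coefficient. This replaces a pigeonhole argument over $\mathbb F_p^*$ and so removes the dependence on $p$.

The explicit bounds for general $n$, the arbitrary coefficient field and the sharp threshold are also new relative to [DV].

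The basic words and their weights come from [PSV] and [DV, Section 2]. The neighbour count that opens Step 1 is that of [PSV, Proposition 9]. We reprove these facts. The double count is the common-neighbourhood argument of Kővári, Sós and Turán [KST]. For a related elementary treatment of dense point–hyperplane incidences, see [SS].

## 2. Preliminaries

We use only the following textbook facts about Hermitian spaces; see [HT, Chapter 23] and [T].

- A subspace contained in $H$ is totally isotropic. A line not contained in $H$ meets it in at most $q+1$ points. A line through $P\in H$ that is not contained in $P^\perp$ meets $H$ in exactly $q+1$ points.
- A nondegenerate Hermitian space of vector dimension $m$ has an orthonormal basis and a totally isotropic subspace of vector dimension $\lfloor m/2\rfloor$. Its number of isotropic points is
$$h_m=\frac{(q^m-(-1)^m)(q^{m-1}+(-1)^m)}{q^2-1}.$$
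- By Witt's theorem, the unitary group is transitive on the subspaces of a given dimension on which the form has a given rank.

Set

$$
N=q^{2n-1}+1,\qquad \theta=\frac{q^{2n}-1}{q^2-1}.
$$

Then $\theta$ is the number of points of an $(n-1)$-space. It is also the number of lines through a point of an $n$-space. We have

$$
N>(q-1)\theta,\qquad q^{2n-2}\le\theta. \tag{1}
$$

**Lemma 4.** *Let $P\in H$ and let $\pi$ be an $n$-space.*

*(a) Any line through $P$, and hence any point other than $P$, lies in at most a fraction $1/N$ of the generators through $P$.*

*(b) Every generator $G$ satisfies $\dim(G\cap\pi)=\dim(G\cap\pi^\perp)$. In particular, $b_\pi\in C$.*

*(c) We have $|\pi^\circ|\le(q+1)\theta$. Hence every basic word has weight at most $2(q+1)\theta$.*

*Proof.* (a) Only lines contained in $H$ lie in generators. Those through $P$ correspond to the $h_{2n}=\theta N$ isotropic points of $P^\perp/P$. Each generator through $P$ contains $\theta$ of these lines. By Witt's theorem they all lie in equally many generators, so each lies in a fraction $\theta/(\theta N)=1/N$ of the generators through $P$.

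(b) We have $(G\cap\pi)^\perp=\langle G,\pi^\perp\rangle$. The two sides have dimensions $2n-\dim(G\cap\pi)$ and $2n-\dim(G\cap\pi^\perp)$.

(c) If $\pi\subseteq H$, then $\pi=\pi^\perp$ and $\pi^\circ$ is empty. Otherwise fix a point of $\pi\setminus H$. Each of the $\theta$ lines of $\pi$ through it contains at most $q+1$ points of $H$. ∎

## 3. Proof of Theorem 1

Let $S$ be the support of $c$, and let $w=|S|$. By (1), $w\le\delta q\theta$. Put

$$
K=2\delta^{n+1},\qquad M=(q-2-K)\theta,
$$

so that $q_0=2K+5$. Call a subset of $S$ *large* if it has at least $w/K$ points. Since $q\ge2K+5$, we have

$$
M\ge\frac{(q+1)\theta}{2}\ge\frac{w}{2\delta}\ge\frac wK. \tag{2}
$$

**Step 1. Some $n$-space contains a large set.**

Let $Q\in S$. Every generator through $Q$ contains a second point of $S$, so $|S\cap Q^\perp|\ge N$ by Lemma 4(a). The span of at most $n$ points has at most $\theta$ points. Choosing points one at a time, we therefore find at least $(N-\theta)^{n+1}$ ordered independent $(n+1)$-tuples in $S\cap Q^\perp$.

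There are $w$ choices for $Q$, and $S$ has at most $w^{n+1}$ such tuples in all. So for some independent tuple $(P_0,\dots,P_n)$, the number of points of $S$ in the $n$-space $\langle P_0,\dots,P_n\rangle^\perp$ is at least

$$
w\left(\frac{N-\theta}{w}\right)^{n+1}
\ge \frac{w}{\delta^{n+1}}\left(1-\frac2q\right)^{n+1}
\ge\frac wK.
$$

The first inequality uses (1). The second follows from Bernoulli's inequality, since $q\ge4\cdot2^{n+1}\ge4(n+1)$.

**Step 2. If an $n$-space $\pi$ contains a large set $X$, then for some $P\in X$ the word $c$ takes the value $-c(P)$ at more than $M$ points of $(\pi^\perp)^\circ$.**

Each point outside $\pi^\perp$ is orthogonal to exactly $\theta$ points of $\pi$. Hence some $P\in X$ is orthogonal to at most $w\theta/|X|\le K\theta$ points of $S\setminus\pi^\perp$.

Among the generators through $P$, discard those that contain

- a point of $S\setminus\pi^\perp$ other than $P$, or
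- one of the $\theta$ lines of $\pi$ through $P$.

All generators through $P$ lie in $P^\perp$. So by Lemma 4(a) we have discarded a fraction at most $(K+1)\theta/N$.

A remaining generator $G$ meets $\pi$ only in $P$. By Lemma 4(b), it meets $\pi^\perp$ in a single point $Q$. Thus $S\cap G\subseteq\{P,Q\}$. Since $c$ sums to zero on $G$ and $c(P)\ne0$, we must have

$$
Q\ne P\qquad\text{and}\qquad c(Q)=-c(P).
$$

In particular $Q\notin\pi$, so $Q\in(\pi^\perp)^\circ$.

Each such $Q$ lies in at most a fraction $1/N$ of the generators through $P$. The remaining generators therefore yield at least $N-(K+1)\theta>M$ different points $Q$.

**Step 3. Apply Step 2 twice.**

Take $\pi$ from Step 1. Step 2 gives $\alpha\ne0$ and a set $Y\subseteq(\pi^\perp)^\circ$ of more than $M$ points on which $c=-\alpha$. By (2), $Y$ is large. Step 2 applied to $\pi^\perp$ and $Y$ now gives more than $M$ points of $\pi^\circ$ on which $c=\alpha$.

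Thus $c$ agrees with the basic word $b=\alpha b_\pi$ at more than $2M$ points of the support of $b$. By Lemma 4(c), subtracting $b$ removes more than $2M$ nonzero entries and creates fewer than $2(q+1)\theta-2M$. The weight therefore drops by more than

$$
4M-2(q+1)\theta=2(q-q_0)\theta\ge2(q-q_0)q^{2n-2}.\qquad∎
$$

## 4. The lightest words

### The basic words

Let the form have rank $m$ on the $n$-space $\pi$. The spaces $\pi$ and $\pi^\perp$ have the same radical $\pi\cap\pi^\perp$, of vector dimension $n+1-m$. Passing to the quotients by this radical gives

$$
|\pi^\circ|=|(\pi^\perp)^\circ|=a_m:=q^{2(n+1-m)}h_m,\qquad \operatorname{wt}(b_\pi)=2a_m.
$$

Every rank $0\le m\le n+1$ occurs. Indeed, take orthonormal vectors $e_1,\dots,e_{2m}$ and a maximal totally isotropic subspace $T$ of their orthogonal complement, and let $\pi=\langle T,e_1,\dots,e_m\rangle$.

The formula for $h_m$ gives

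$$
h_0=h_1=0,\qquad h_m=1+q^{2m-3}+q^2h_{m-2}\quad(m\ge2). \tag{3}
$$

So $b_\pi\ne0$ exactly when $2\le m\le n+1$. For these $m$ we have $h_m\equiv1\pmod q$. The numbers $a_2,\dots,a_{n+1}$ are therefore exactly divisible by different powers of $q$, and so are distinct. By Witt's theorem, the supports of basic words form exactly $n$ projective equivalence classes, one for each of these ranks.

From (3) we also get

$$
a_2=q^{2n-1}+q^{2n-2},\qquad a_3=q^{2n-1}+q^{2n-4},\qquad a_m>q^{2n-1}+q^{2n-3}\quad(m\ge4).
$$

Hence the least weight of a basic word is $2(q+1)$ for $n=1$, and $2q^{2n-4}(q^3+1)$ for $n\ge2$. Finally, for $q\ge3$, Lemma 4(c) shows that every basic word $b$ satisfies

$$
\operatorname{wt}(b)<\frac{2q^{2n}}{q-1}\le3q^{2n-1}<W. \tag{4}
$$

### Overlap of two basic words

**Lemma 5.** *Let $\pi,\rho$ be $n$-spaces with $\pi^\circ\ne\emptyset$ and $\pi\notin\{\rho,\rho^\perp\}$. Then at least $W/4$ points of $\pi^\circ$ lie outside $\rho\cup\rho^\perp$.*

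*Proof.* If $\pi^\circ$ misses $\rho\cup\rho^\perp$, the claim follows from $|\pi^\circ|>q^{2n-1}$. Otherwise, interchanging $\rho$ and $\rho^\perp$ if necessary, choose $P\in\pi^\circ\cap\rho$.

Call a line through $P$ a *secant* if it is not contained in $P^\perp$. For $k\ge1$, a $k$-space through $P$ contains $q^{2k-2}$ secants, unless it lies in $P^\perp$, in which case it contains none. Since $P\notin\pi^\perp$, the space $\pi$ contains $q^{2n-2}$ secants. Its proper subspace $\pi\cap\rho$ contains at most $q^{2n-4}$ secants if $n\ge2$, and none if $n=1$.

So at least $W/(4q)$ secants lie in $\pi$ but not in $\rho$. Each contains $q$ points of $H$ other than $P$. These points lie outside $\rho$. They also lie outside $P^\perp$, which contains both $\pi^\perp$ and $\rho^\perp$. This gives the required $W/4$ points. ∎

### Proof of Theorem 2

Suppose that some nonzero word of weight less than $W$ is not basic, and choose such a word $c$ of least weight. Theorem 1 with $\delta=4$ gives a basic word $b$ such that $c-b$ is lighter than $c$. The word $c-b$ is nonzero, so it is basic by minimality. Thus

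$$
c=\alpha b_\pi+\beta b_\rho
$$

with both summands nonzero. Since $b_{\rho^\perp}=-b_\rho$ and $c$ is not basic, we have $\pi\notin\{\rho,\rho^\perp\}$.

Apply Lemma 5 to the pairs $(\pi,\rho)$, $(\pi^\perp,\rho)$, $(\rho,\pi)$ and $(\rho^\perp,\pi)$. We obtain four disjoint sets, each of size at least $W/4$, on which exactly one summand is nonzero. Hence $\operatorname{wt}(c)\ge W$, a contradiction.

Together with (4), this shows that the nonzero words of weight less than $W$ are exactly the basic words. Their projective classes and their least weight were determined above.

For the last assertion, take $\delta=4$ again, so that $q\ge3q_0$. Each application of Theorem 1 lowers the weight by more than $\frac43q^{2n-1}$. A word of weight at most $4q^{2n-1}$ therefore reaches zero in at most two steps. ∎

## 5. Sharpness: proof of Proposition 3

Choose orthonormal vectors $e_1,\dots,e_6$. Let $T$ be a maximal totally isotropic subspace of their orthogonal complement, so $T$ has vector dimension $n-2$. For $I\subseteq\{1,\dots,6\}$, put

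$$
\pi_I=\langle T,\ e_i:i\in I\rangle,\qquad A_I=(\pi_I\cap H)\setminus T.
$$

Then $\pi_I^\perp=\pi_{\{1,\dots,6\}\setminus I}$, $A_I\cap A_J=A_{I\cap J}$ and $|A_I|=q^{2n-4}h_{|I|}$. In particular, $A_I$ is empty when $|I|\le1$. Consider the word

$$
c=b_{\pi_{123}}-b_{\pi_{124}}
=\mathbf 1_{A_{123}}-\mathbf 1_{A_{124}}+\mathbf 1_{A_{356}}-\mathbf 1_{A_{456}}.
$$

The only overlaps among these four sets are $A_{12}$ and $A_{56}$, and the entries cancel on both. Therefore

$$
\operatorname{wt}(c)=4q^{2n-4}(h_3-h_2)=4q^{2n-4}(q^3-q)=W.
$$

By (4), this exceeds the weight of every basic word. ∎

Thus for $n\ge2$ and $q\ge3$, at least $n+1$ classes of supports occur below weight $4q^{2n-1}$. The discrepancy with [DV] comes from the last displayed inequality of its Remark 4.8. The overlap estimate used there yields only $4q^{2n-1}-O(q^{2n-2})$. This does not affect the decomposition or minimum distance statements of [DV].
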